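\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\divv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of openness]{A short proof of the openness of K-semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blum, Liu, and Xu showed that the $\alpha$-invariant and the stability threshold, truncated at $1$, are constructible and lower semicontinuous in families of log Fano pairs. We give a short proof of this theorem. Like theirs, it starts from Birkar's bounded complements. It then proceeds one degree at a time, and uses neither the invariance of log plurigenera nor the asymptotic theory of valuations. The new step extends sections from a fiber by differentiating along the base and applying Kawamata--Viehweg vanishing.
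\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.
\smallskip

K-stability, introduced in \cite{Tia97,Don02}, selects the Fano varieties that admit a good moduli theory. For the K-semistable ones to form an algebraic stack, the condition has to be Zariski open. This was established by Blum, Liu, and Xu \cite{BLX22} and, through normalized volumes, by Xu \cite{Xu20}. A textbook account is given in \cite{Xu25}.

The proofs known to us rest on three bodies of work: the boundedness of complements \cite{Bir19}, the deformation invariance of log plurigenera \cite{HMX13}, and the asymptotic theory of valuations and filtrations, as in \cite{BJ20,BL22}. We show that the last two can be dispensed with.

\subsection{Main theorems}
Our goal is the following statement, which is \cite[Theorem 1.1]{BLX22}.

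\begin{thm}\label{t-main}
Let $(X,\Delta)\to B$ be a $\Q$-Gorenstein family of log Fano pairs with $B$ normal. As functions of the point $b\in B$, both
\[
\min\{\alpha(X_{\bar b},\Delta_{\bar b}),1\}
\quad\text{and}\quad
\min\{\delta(X_{\bar b},\Delta_{\bar b}),1\}
\]
are constructible and lower semicontinuous.
\end{thm}

Here $\alpha$ is Tian's invariant \cite{Tia87} and $\delta$ is the stability threshold of Fujita and Odaka \cite{FO18}. K-semistability is equivalent to $\delta\geq 1$ by \cite{FO18,BJ20}, so openness follows.

\begin{cor}\label{c-open}
In the setting of Theorem \ref{t-main}, the points of $B$ with K-semistable geometric fiber form a Zariski open set.
\end{cor}

Both invariants are obtained from thresholds $\delta_{m,j}$, which measure the singularities of $j$ linearly independent sections of $-m(K_X+\Delta)$; see Section \ref{ss-thresholds}. We prove constructibility for all of these at once.

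\begin{thm}\label{t-uniform}
In the setting of Theorem \ref{t-main}, there is a partition of $B$ into finitely many locally closed subvarieties, independent of $m$ and $j$, such that every function $b\mapsto\min\{\delta_{m,j}(X_{\bar b},\Delta_{\bar b}),1\}$ is constant on every piece.
\end{thm}

Because the partition does not depend on $m$, no estimate is needed to pass to $\alpha$ and $\delta$.

\subsection{Outline of the proof}
A divisor over $X_b$ that computes a threshold $\delta_{m,j}<1$ is an lc place of a complement of bounded index. These complements form finitely many families with fiberwise log resolutions, and within such a family the divisor deforms. Restricting to a curve with parameter $t$, we get a divisor $E$ over the total space. It remains to show that a section $s_0$ on the fiber $X_0$ has a lift that vanishes along $E$ to the same order as $s_0$ does along $E_0$.

Take any lift $s$, and let $x$ be a local equation of $E$. If $s$ does not vanish enough, its leading term has the form $x^\mu t^\ell c$ with $\ell\geq1$. This term is absent from
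\[
s-\frac{t}{\ell}\,\frac{\partial s}{\partial t},
\]
which would therefore be a better lift. The difficulty is that $\partial s/\partial t$ is defined only locally. However, two local versions differ by a section of a multiplier sheaf whose $H^1$ vanishes. So they can be corrected to a global section, and the corrections are too small to affect the leading term. By the Artin--Rees lemma, finitely many such steps suffice.

\subsection{Earlier work}
The idea of using bounded complements and stratifying their parameter space is due to \cite{BLX22,Xu20}. Proposition \ref{p-bounded} and its proof are essentially those of \cite[Theorem 3.5]{BLX22}; we include the proof so that nothing is quoted from that paper. Lemma \ref{l-special} is a form of the flag argument of \cite{BL22}, and \cite[Remark 4.4]{BLX22} already notes that semicontinuity under specialization is enough. The thresholds $\delta_{m,j}$ come from the work of Jin, Rubinstein, and Tian; see \cite{JRT25}.

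Our contribution is the argument of Section \ref{ss-invariance}. It replaces the invariance of volumes in \cite[Proposition 4.1]{BLX22}, which is deduced there from \cite[Theorem 1.8]{HMX13}. Two of its ingredients have precedents. Differentiating a section in order to extend it goes back to Levine \cite{Lev83}, and was developed by analytic methods, together with multiplier ideals, in \cite{CP20,HL26}. Lemma \ref{l-derivative} is a logarithmic version of the inclusion of Jacobian ideals in multiplier ideals from \cite{ELSV04}.

Working in a fixed degree also removes several other steps of \cite{BLX22}: the valuative formula for $\delta$ and the uniform convergence behind it \cite{BJ20}, the separate treatment of $\delta=1$ following \cite{ZZ19}, the continuity of volumes on cones of valuations, and the semicontinuity theorem of \cite{BL22}. We do not remove Birkar's theorem. It and the other results that we quote are stated in Section \ref{s-prelim}.

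\section{Preliminaries}\label{s-prelim}

\subsection{Conventions}
Our terminology for pairs is that of \cite{KM98,Kol13}. A projective klt pair $(X,\Delta)$ is \emph{log Fano} when $-K_X-\Delta$ is ample. A projective variety $X$ is \emph{of Fano type} when there is a klt pair $(X,\Delta)$ with $-K_X-\Delta$ nef and big. The log discrepancy of a prime divisor $F$ over $X$ is denoted by $A_{X,\Delta}(F)$. If $(X,\Delta)$ is lc and $A_{X,\Delta}(F)=0$, we call $F$ an \emph{lc place}. For a rational section $s$ of a line bundle on $X$, the number $\ord_F(s)$ is computed in a trivialization at the center of $F$.

We use Kawamata--Viehweg vanishing in the following form \cite[Theorem 1-2-3]{KMM87}. Let $W$ be a smooth variety, projective over an affine variety $T$. Let $H$ be a $\Q$-divisor that is nef and big over $T$ and whose fractional part has snc support. Then $H^i(W,K_W+\lceil H\rceil)=0$ for $i>0$.

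\subsection{Families of pairs}

\begin{defn}
A \emph{$\Q$-Gorenstein family of log Fano pairs} $f:(X,\Delta)\to B$ over a normal variety consists of a flat projective morphism of varieties with normal connected fibers and an effective $\Q$-divisor $\Delta$ whose support contains no fiber, such that $K_{X/B}+\Delta$ is $\Q$-Cartier and all fibers $(X_b,\Delta_b)$ are log Fano.
\end{defn}

We write $n$ for the relative dimension, set $L:=-K_{X/B}-\Delta$, and fix an integer $r>0$ such that $rL$ is Cartier. The letter $m$ always denotes a positive multiple of $r$. Each $r\Delta_b$ is integral, and the base change of $f$ to a normal variety is again such a family, with the same $r$. Two standard facts will be used.
\begin{itemize}
\item[(F1)] The sheaf $f_*\cO_X(mL)$ is locally free and commutes with base change. This follows from Kawamata--Viehweg vanishing on the fibers. We denote its rank by $d_m$.
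\item[(F2)] If $D$ is an effective $\Q$-Cartier $\Q$-divisor whose support contains no fiber, then $b\mapsto\lct(X_{\bar b},\Delta_{\bar b};D_{\bar b})$ is lower semicontinuous. This follows from inversion of adjunction; see \cite{Amb16}.
\end{itemize}

\begin{defn}
Let $B$ be smooth and let $D$ be as in (F2). A \emph{fiberwise log resolution} $g:(Y,\Sigma)\to X$ of $(X,\Delta+D)\to B$ is a projective birational morphism $g$ together with a reduced snc divisor $\Sigma$ on $Y$ such that
\begin{enumerate}
\item $\Sigma$ contains $\Exc(g)$ and $g^{-1}\Supp(\Delta+D)$,
\item $Y$ and all strata of $\Sigma$ are smooth over $B$, and
\item $g$ is an isomorphism over an open set whose complement has codimension at least two in each fiber of $f$.
\end{enumerate}
\end{defn}

By resolution of singularities and generic smoothness, one exists over a dense open subset of $B$. The notion is preserved by base change to a smooth variety and by blowing up a stratum of $\Sigma$. Given $g$, we always define $\Gamma$ by
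\begin{equation}\label{e-crepant}
K_Y+\Gamma=g^*(K_X+\Delta+D).
\end{equation}
Each $g_b:Y_b\to X_b$ is birational, and \eqref{e-crepant} restricts to the same formula for $g_b$. The divisors $\Gamma$ and $g^*D$ are supported on $\Sigma$, all of whose components surject onto $B$. Hence $(X,\Delta)$ is klt. Moreover, if one fiber of $(X,\Delta+D)$ is lc, then $\Gamma\leq\Sigma$ and all fibers are lc.

\subsection{Thresholds}\label{ss-thresholds}
Let $(X,\Delta)$ be a log Fano pair and $L=-K_X-\Delta$. For a tuple $\mathbf s=(s_1,\dots,s_j)$ of linearly independent elements of $H^0(X,mL)$, put
\[
G_{\mathbf s}:=\frac1{mj}\sum_{i=1}^j\divv(s_i),
\qquad\text{and let}\qquad
\delta_{m,j}(X,\Delta):=\inf_{\mathbf s}\,\lct(X,\Delta;G_{\mathbf s})
\]
for $1\leq j\leq d_m$. In this notation, the definitions of the $\alpha$-invariant and the stability threshold read
\begin{equation}\label{e-def}
\alpha(X,\Delta)=\inf_m\delta_{m,1}(X,\Delta),
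\qquad
\delta(X,\Delta)=\limsup_{m\to\infty}\delta_{m,d_m}(X,\Delta).
\end{equation}

The number $\delta_{m,j}$ does not change when $k$ is replaced by an algebraically closed extension. Indeed, a tuple defined over the extension gives a point of the $k$-variety of independent $j$-tuples, and by (F2) the lct does not increase when this point is specialized to a closed one.

\subsection{Complements}
The next two theorems are used only in Section \ref{s-bounded}.

\begin{thm}[{\cite[Theorem 1.7]{Bir19}}]\label{t-birkar}
Given $n$ and $r$, there is a positive multiple $N$ of $r$ with the following property. Suppose $(Y,\Theta)$ is an lc pair of dimension $n$ with $Y$ of Fano type, $r\Theta$ integral, and $-K_Y-\Theta$ nef. Then there is $\Lambda\geq\Theta$ such that $(Y,\Lambda)$ is lc and $N(K_Y+\Lambda)\sim0$.
\end{thm}

\begin{thm}[{\cite[Corollaries 1.4.3 and 1.3.2]{BCHM10}}]\label{t-bchm}
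\leavevmode
\begin{enumerate}
\item Let $F$ be a prime divisor over a projective klt pair $(X,\Delta)$ with $A_{X,\Delta}(F)<1$. There is a projective birational morphism $Y\to X$ with $Y$ $\Q$-factorial such that $F$ is a divisor on $Y$ and no other divisor is exceptional.
\item On a $\Q$-factorial variety of Fano type, one can run a terminating MMP for any $\Q$-divisor.
\end{enumerate}
\end{thm}

\section{Boundedness}\label{s-bounded}

\begin{prop}\label{p-bounded}
Let $(X,\Delta)$ be a log Fano pair of dimension $n$ such that $rL$ is Cartier, and let $N$ be as in Theorem \ref{t-birkar}. Suppose that $G\sim_\Q L$ is effective and that $c:=\lct(X,\Delta;G)<1$ is computed by a prime divisor $F$ over $X$. Then there is $D\in\frac1N|NL|$ such that $(X,\Delta+D)$ is lc and has $F$ as an lc place.
\end{prop}

\begin{proof}
Let $H\sim_\Q L$ be a general member of a sufficiently divisible multiple of $|rL|$, suitably rescaled, and set $\Delta^+:=\Delta+cG+(1-c)H$. Then $(X,\Delta^+)$ is lc, $K_X+\Delta^+\sim_\Q0$, and $F$ is an lc place. For small rational $\e>0$, the pair $(X,(1-\e)\Delta^++\e\Delta)$ is log Fano and $F$ has log discrepancy less than $1$. Applying Theorem \ref{t-bchm}(1) to it gives $\mu:Y\to X$, and its crepant pullback shows that $Y$ is of Fano type.

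Let $\Theta$ be obtained from $\mu_*^{-1}\Delta$ by raising the coefficient of $F$ to $1$, and let $(Y,\Theta^+)$ be the crepant pullback of $(X,\Delta^+)$. Then $-K_Y-\Theta\sim_\Q\Theta^+-\Theta\geq0$. So an MMP for $-K_Y-\Theta$ ends with a model $(Y',\Theta')$ on which $-K_{Y'}-\Theta'$ is nef. The variety $Y'$ is of Fano type, being a birational contraction of $Y$. The pushforward of $(Y,\Theta^+)$ is crepant, hence lc, and so $(Y',\Theta')$ is lc. Theorem \ref{t-birkar} now gives an lc pair $(Y',\Lambda')$ with $\Lambda'\geq\Theta'$ and $N(K_{Y'}+\Lambda')\sim0$.

Let $p$ and $q$ be the maps from a common resolution to $Y$ and $Y'$. Since we ran an MMP for $-K_Y-\Theta$,
\[
p^*(K_Y+\Theta)\leq q^*(K_{Y'}+\Theta')\leq q^*(K_{Y'}+\Lambda').
\]
Thus $K_Y+\Lambda:=p_*q^*(K_{Y'}+\Lambda')$ satisfies $\Lambda\geq\Theta$. As $N(K_{Y'}+\Lambda')$ is principal, so is $N(K_X+\mu_*\Lambda)$, and the pairs $(Y',\Lambda')$, $(Y,\Lambda)$, $(X,\mu_*\Lambda)$ are crepant to one another. We may take $D:=\mu_*\Lambda-\Delta$.
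\end{proof}

\section{Constructibility}

\subsection{Invariance of vanishing orders}\label{ss-invariance}
We work in the following setting. Let $(X,\Delta)\to T$ be a $\Q$-Gorenstein family of log Fano pairs over a smooth curve. Let $D\sim_{\Q,T}L$ be an effective $\Q$-divisor whose support contains no fiber. Assume that $(X,\Delta+D)\to T$ has lc fibers and a fiberwise log resolution $g:(Y,\Sigma)\to X$.

\begin{prop}\label{p-invariance}
Let $E$ be a component of $\Sigma$ that has coefficient $1$ in $\Gamma$ and connected fibers over $T$. Then, for every $m$ and every integer $\lambda\geq0$, the dimension of
\[
\{s\in H^0(X_b,mL_b)\mid \ord_{E_b}(s)\geq\lambda\}
\]
is the same for all closed points $b\in T$.
\end{prop}

We first estimate how much vanishing is lost by differentiating. A vector field $\kappa$ is \emph{tangent} to an snc divisor if $\kappa(x)\in(x)$ for each local equation $x$ of each component.

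\begin{lem}\label{l-derivative}
Let $U$ be a smooth variety and $\kappa$ a vector field tangent to a reduced snc divisor $S$ on $U$. For every nonzero rational function $\varphi$ and every prime divisor $F$ over $U$,
\[
\ord_F(\kappa(\varphi))\geq\ord_F(\varphi)-A_{U,S}(F).
\]
\end{lem}

\begin{proof}
Near the generic point of the center of $F$, choose \'etale coordinates $x_1,\dots,x_d$ such that some of them define the components of $S$ and the others are units. Then each $\kappa(x_i)/x_i$ is regular. The form $\omega:=\dlog x_1\wedge\dots\wedge\dlog x_d$ generates $\cO_U(K_U+S)$, so its pullback to a smooth model containing $F$ has order $A_{U,S}(F)-1$ along $F$. Contracting the identity $\dlog\varphi\wedge\omega=0$ with $\kappa$ gives
\[
\frac{\kappa(\varphi)}{\varphi}\,\omega
=\sum_{i=1}^d(-1)^{i-1}\frac{\kappa(x_i)}{x_i}\,\dlog\varphi\wedge\bigwedge_{j\neq i}\dlog x_j.
\]
If $z$ is a uniformizer at $F$, then the $\dlog$ of any rational function is an integer multiple of $dz/z$ plus a form regular at $F$. So the right side has at most a simple pole along $F$, which is the assertion.
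\end{proof}

Fix $m$ and a closed point $0\in T$. After shrinking $T$ around $0$, we may assume that $T$ is affine and carries a function $t$ that vanishes only at $0$, with $dt$ nowhere zero. The divisor $\Sigma+Y_0$ is snc and $\Gamma\leq\Sigma$. Hence, for every prime divisor $F$ over $X$,
\begin{equation}\label{e-A}
a(F):=A_{X,\Delta+D+X_0}(F)\geq A_{Y,\Sigma+Y_0}(F)\geq0.
\end{equation}

Since the strata of $\Sigma$ are smooth over $T$, locally on $Y$ there are \'etale coordinates $t,x_1,\dots,x_n$ in which $\Sigma$ is defined by a product of some of the $x_i$. Using $\partial/\partial t$ in such coordinates, we cover $Y$ by finitely many open sets $U_i$, each carrying
\begin{itemize}
\item a vector field $\xi_i$ tangent to $\Sigma$ with $\xi_i(t)=1$, and
\item a generator $e_i$ of $g^*\cO_X(mL)$.
\end{itemize}
Set $M:=H^0(X,mL)$. For $s\in M$, write $g^*s=s_ie_i$ on $U_i$, and define the local derivative $\nabla_is:=\xi_i(s_i)e_i$. The next lemma approximates these local derivatives by a global section.

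\begin{lem}\label{l-global}
Let $s\in M$ be nonzero, and let $\mathcal E$ be a finite set of prime divisors $F$ over $X$ with $a(F)=0$. There is $s'\in M$ such that
\[
\ord_F(s'-\nabla_is)\geq\ord_F(s)
\]
whenever $F\in\mathcal E$ and the center of $F$ on $Y$ meets $U_i$.
\end{lem}

\begin{proof}
Set $C:=D+X_0+\divv(s)$, so that $C\sim_{\Q,T}(m+1)L$. Choose a rational number $0<\e<1$ with $\e\ord_F(C)<1$ for all $F\in\mathcal E$. Let $h:W\to Y$ be a projective log resolution of $(Y,\Sigma+g^*C)$ on which the members of $\mathcal E$ appear. Put $p:=g\circ h$ and $W_i:=h^{-1}(U_i)$. The $\Q$-divisor
\[
H:=p^*\big(mL-K_X-\Delta-(1-\e)C\big)\sim_{\Q,T}\e(m+1)p^*L
\]
is nef and big over $T$, and its fractional part has snc support. Therefore $\cN:=\cO_W(K_W+\lceil H\rceil)$ satisfies $H^1(W,\cN)=0$.

The sections of $\cN$ over an open set are the rational sections $u$ of $p^*\cO_X(mL)$ with $\ord_F(u)>\theta(F)$ for all prime divisors $F$ on that open set, where
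\begin{align}
\theta(F)&:=(1-\e)\ord_F(C)-A_{X,\Delta}(F)\label{e-theta1}\\
&\phantom{:}=\ord_F(s)-a(F)-\e\ord_F(C).\label{e-theta2}
\end{align}

We claim that $c_{ij}:=\nabla_is-\nabla_js$ is a section of $\cN$ over $W_i\cap W_j$. Writing $e_j=\psi e_i$ with $\psi$ a unit, we have
\[
c_{ij}=\Big((\xi_i-\xi_j)(s_i)+\frac{\xi_j(\psi)}{\psi}\,s_i\Big)e_i.
\]
The vector field $\xi_i-\xi_j$ kills $t$, so it is tangent to $\Sigma+Y_0$. Let $F$ be a prime divisor on $W_i\cap W_j$. By Lemma \ref{l-derivative} and \eqref{e-A},
\[
\ord_F(c_{ij})\geq\ord_F(s)-a(F).
\]
If $\ord_F(C)>0$, the right side exceeds $\theta(F)$ by \eqref{e-theta2}. If $\ord_F(C)=0$, then $\theta(F)=-A_{X,\Delta}(F)<0\leq\ord_F(c_{ij})$, because $(X,\Delta)$ is klt and $c_{ij}$ is regular. This proves the claim.

Since $H^1(W,\cN)=0$, there are $u_i\in\cN(W_i)$ with $c_{ij}=u_i-u_j$. The sections $\nabla_is-u_i$ therefore define a single rational section $s'$ of $\cO_X(mL)$. If a prime divisor $F$ on $W_i$ is not $p$-exceptional, then $\theta(F)\geq-1$ by \eqref{e-theta1}, and so $\ord_F(u_i)\geq0$. Thus $s'$ has no poles on the normal variety $X$, that is, $s'\in M$. Finally, if $F\in\mathcal E$ meets $W_i$, then $\theta(F)>\ord_F(s)-1$ by \eqref{e-theta2}, and so $\ord_F(u_i)\geq\ord_F(s)$.
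\end{proof}

\begin{proof}[Proof of Proposition \ref{p-invariance}]
Keep the above notation, and set $M^\mu:=\{s\in M\mid\ord_E(s)\geq\mu\}$. Since $E$ dominates $T$, the $\cO(T)$-module $M/M^\lambda$ is torsion free. So the image of $M^\lambda$ in $M/tM=H^0(X_0,mL_0)$ has dimension equal to the rank of $M^\lambda$, which depends only on the generic fiber. The sections in this image vanish to order at least $\lambda$ along $E_0$. As the point $0$ was arbitrary, it suffices to prove the converse: every nonzero $s_0\in H^0(X_0,mL_0)$ with $\ord_{E_0}(s_0)\geq\lambda$ lifts to $M^\lambda$.

By (F1), $s_0$ lifts to $M^0=M$. Assuming that it has a lift in $M^\mu$ with $\mu<\lambda$, we will find one in $M^{\mu+1}$.

Let $y$ be the generic point of $E_0$ and $x$ a local equation of $E$ at $y$. Then $x,t$ is a regular system of parameters of $\cO_{Y,y}$. Choose $i$ with $y\in U_i$, write $\xi:=\xi_i$, and use $e_i$ to regard $M$ as a subset of $\cO_{Y,y}$. For $\ell\geq1$, consider the ideal
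\[
I_\ell:=x^\mu\cdot(x,t^\ell)\subset\cO_{Y,y}.
\]

\noindent\emph{Claim}: For every $\ell\geq1$, the section $s_0$ has a lift in $M\cap I_\ell$.
\smallskip

Any lift in $M^\mu$ lies in $I_1$, because $\ord_{E_0}(s_0)>\mu$. Suppose that $s\in M\cap I_\ell$ is a lift. Let $F$ be the prime divisor over $Y$ given by the monomial valuation at $y$ with $\ord_F(x)=\ell$ and $\ord_F(t)=1$. Near $y$ we have $\Gamma=E$, so $a(E)=a(F)=0$. Moreover,
\[
I_\ell=\{\varphi\in\cO_{Y,y}\mid\ord_E(\varphi)\geq\mu\ \text{ and }\ \ord_F(\varphi)\geq\ell(\mu+1)\}.
\]
Hence Lemma \ref{l-global}, applied with $\mathcal E=\{E,F\}$, gives $s'\in M$ with $s'\equiv\xi(s)\pmod{I_\ell}$. Write $s=x^{\mu+1}c_1+x^\mu t^\ell c_2$ with $c_1,c_2\in\cO_{Y,y}$. Since $\xi(t)=1$ and $\xi$ preserves the powers of the ideal $(x)$,
\[
s'\equiv\xi(s)\equiv\ell\,x^\mu t^{\ell-1}c_2\pmod{I_\ell}.
\]
As $tI_\ell\subset I_{\ell+1}$, the lift $s-\frac t\ell s'$ of $s_0$ lies in $I_{\ell+1}$. The claim follows by induction.
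\smallskip

Now consider the restriction map
\[
\rho:M^\mu\longrightarrow P:=H^0\big(E,\cO_Y(g^*(mL)-\mu E)|_E\big),
\]
whose kernel is $M^{\mu+1}$. The $\cO(T)$-module $P$ is finitely generated. By the Artin--Rees lemma, there is $\ell\geq 1$ with $\rho(M^\mu)\cap t^\ell P\subset t\rho(M^\mu)$. Take a lift $s\in M\cap I_\ell$ of $s_0$. Then $\rho(s)$ vanishes to order at least $\ell$ along $E_0$. The divisor of $t$ on the smooth variety $E$ is the prime divisor $E_0$, so $\rho(s)\in t^\ell P$. Thus $\rho(s)=t\rho(s'')$ for some $s''\in M^\mu$, and $s-ts''$ is a lift of $s_0$ in $M^{\mu+1}$.
\end{proof}

\begin{cor}\label{c-transport}
Let $(X,\Delta+D)\to Z$ satisfy the assumptions at the beginning of this subsection, except that $Z$ is a smooth variety of any dimension. Let $z,z'\in Z$ be closed points and $F$ an lc place of $(X_z,\Delta_z+D_z)$. Then there is a prime divisor $F'$ over $X_{z'}$ such that
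\begin{enumerate}
\item $A_{X_{z'},\Delta_{z'}}(F')=A_{X_z,\Delta_z}(F)$, and
\item for each $m$, some linear isomorphism $H^0(X_z,mL_z)\to H^0(X_{z'},mL_{z'})$ carries $\ord_F$ to $\ord_{F'}$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $z\neq z'$. After base change to the normalization of an irreducible curve through both points, the base is a smooth curve $T$.

Let $\Gamma^{=1}$ be the sum of the components of $\Gamma$ with coefficient $1$. Since $\Gamma_z$ has snc support and $F$ is an lc place, the center of $F$ on $Y_z$ is a stratum of $\Gamma^{=1}_z$. It is therefore a connected component of the fiber of a stratum of $\Gamma^{=1}$. If the latter is not a divisor, we blow it up and repeat. Near the center of $F$, each step blows up $Y_z$ along that center, so the process stops by \cite[Lemma 2.45]{KM98}. We may thus assume that $F$ is a connected component of $E_z$ for some component $E$ of $\Gamma^{=1}$.

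Since $E$ is smooth and projective over $T$, the map $T'\to T$ in the Stein factorization $E\to T'\to T$ is finite and \'etale. After base change to $T'$, the graph of $E\to T'$ is a component of $\Gamma^{=1}$ with connected fibers, one of which is $F$. So we may assume that Proposition \ref{p-invariance} applies to $E$ and that $F=E_z$.

Set $F':=E_{z'}$. Each $E_b$ is an lc place of $(X_b,\Delta_b+D_b)$, so $A_{X_b,\Delta_b}(E_b)=\ord_{E_b}(D_b)$ is the coefficient of $E$ in $g^*D$. This gives (1). By Proposition \ref{p-invariance}, the flags defined by $\ord_F$ and $\ord_{F'}$ have the same dimensions, which gives (2).
\end{proof}

\subsection{Constructibility of thresholds}
For a family $(X,\Delta)\to B$ and a point $b\in B$, we abbreviate $\delta_{m,j}(X_{\bar b},\Delta_{\bar b})$ to $\delta_{m,j}(b)$.

\begin{proof}[Proof of Theorem \ref{t-uniform}]
A proper closed subset of $B$ is a finite disjoint union of smooth varieties of smaller dimension. By induction on $\dim B$, it therefore suffices to find a dense open set $U\subset B$ on which all the functions $\min\{\delta_{m,j},1\}$ are constant.

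Let $K$ be an algebraic closure of $k(B)$. Every residue field of $B$ embeds in $K$ over $k$, so every point of $B$ is the image of a $K$-point. Let $N$ be given by Theorem \ref{t-birkar} for $n$, $r$, and the ground field $K$.

Let $\pi:Z\to B$ be the projective bundle of lines in $f_*\cO_X(NL)$. By (F1), it parameterizes the members of the linear systems $|NL_b|$. Let $D$ be $\frac1N$ times the universal divisor on $X_Z$, so that $D\sim_{\Q,Z}L_Z$. Partition $Z$ into finitely many smooth locally closed subvarieties $Z_i$ over each of which $(X_Z,\Delta_Z+D)$ has a fiberwise log resolution. By Chevalley's theorem, there is a dense open set $U\subset B$ that, for each $i$, is either contained in $\pi(Z_i)$ or disjoint from it. None of these choices involves $m$ or $j$.

We extend scalars to $K$. This preserves the above properties and, by Section \ref{ss-thresholds}, the thresholds. It is now enough to compare two closed points $b,b'\in U$.

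Let $\mathbf s$ be an independent $j$-tuple in $H^0(X_b,mL_b)$ with $\lct(X_b,\Delta_b;G_{\mathbf s})<1$, and let $F$ compute this lct. By Proposition \ref{p-bounded}, there is a closed point $z\in\pi^{-1}(b)$ such that $(X_b,\Delta_b+D_z)$ is lc with lc place $F$. Say $z\in Z_i$. Then all fibers over $Z_i$ are lc, and by the choice of $U$ there is a closed point $z'\in Z_i$ over $b'$. Corollary \ref{c-transport} gives a divisor $F'$ over $X_{b'}$ and a linear isomorphism, which takes $\mathbf s$ to an independent tuple $\mathbf s'$ in $H^0(X_{b'},mL_{b'})$. Hence
\[
\delta_{m,j}(b')\leq\frac{A_{X_{b'},\Delta_{b'}}(F')}{\ord_{F'}(G_{\mathbf s'})}
=\frac{A_{X_b,\Delta_b}(F)}{\ord_F(G_{\mathbf s})}
=\lct(X_b,\Delta_b;G_{\mathbf s}).
\]
It follows that $\min\{\delta_{m,j}(b'),1\}\leq\min\{\delta_{m,j}(b),1\}$. Exchanging $b$ and $b'$ gives equality.
\end{proof}

\begin{lem}\label{l-special}
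If $b_0\in B$ lies in the closure of $b\in B$, then $\delta_{m,j}(b_0)\leq\delta_{m,j}(b)$.
\end{lem}

\begin{proof}
Let $K$ be an algebraic closure of $k(b)$, and let $V$ be a valuation ring of $K$ that dominates the local ring of $\overline{\{b\}}$ at $b_0$. By (F1), $R:=f_*\cO_X(mL)\otimes V$ is a free $V$-module with $R\otimes_VK=H^0(X_K,mL_K)$.

Let $\mathbf s$ be an independent $j$-tuple in $R\otimes_VK$, and let $F$ compute $\lct(X_K,\Delta_K;G_{\mathbf s})$. Order the tuple so that $\ord_F(s_1)\geq\dots\geq\ord_F(s_j)$. There is a tuple $\mathbf e=(e_1,\dots,e_j)$, forming part of a basis of $R$, such that each $e_i$ lies in the $K$-span of $s_1,\dots,s_i$. Indeed, to get $e_1$ we divide $s_1$ by a coordinate of least valuation, and we then continue in the free module $R/Ve_1$. Now $\ord_F(e_i)\geq\ord_F(s_i)$ for all $i$, so
\[
\lct(X_K,\Delta_K;G_{\mathbf e})\leq\lct(X_K,\Delta_K;G_{\mathbf s}).
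\]

The tuple $\mathbf e$ is a $V$-point of the bundle of independent $j$-tuples in $f_*\cO_X(mL)$, and its closed point lies over $b_0$. Applying (F2) over this bundle, which is a normal variety, we get $\delta_{m,j}(b_0)\leq\lct(X_K,\Delta_K;G_{\mathbf e})$. Taking the infimum over $\mathbf s$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By \eqref{e-def},
\[
\min\{\alpha,1\}=\inf_m\min\{\delta_{m,1},1\}
\quad\text{and}\quad
\min\{\delta,1\}=\limsup_{m\to\infty}\min\{\delta_{m,d_m},1\}.
\]
Both functions are therefore constant on the pieces given by Theorem \ref{t-uniform}, and hence constructible. By Lemma \ref{l-special}, they do not increase under specialization. So, for each real number $c$, the locus where one of them is at most $c$ is constructible and stable under specialization, and thus closed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-open}]
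The function $\min\{\delta,1\}$ is lower semicontinuous and takes finitely many values. Hence the locus where it equals $1$, which is the K-semistable locus, is open.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Amb16]{Amb16}
F. Ambro, \emph{Variation of log canonical thresholds in linear systems}, Int. Math. Res. Not. IMRN (2016), no. 14, 4418--4448.

\bibitem[Bir19]{Bir19}
C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) \textbf{190} (2019), 345--463.

\bibitem[BCHM10]{BCHM10}
C. Birkar, P. Cascini, C. Hacon, and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BJ20]{BJ20}
H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[BL22]{BL22}
H. Blum and Y. Liu, \emph{Openness of uniform K-stability in families of $\mathbb Q$-Fano varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022), 1--41.

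\bibitem[BLX22]{BLX22}
H. Blum, Y. Liu, and C. Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022), 2753--2797.

\bibitem[CP20]{CP20}
J. Cao and M. P\u{a}un, \emph{Infinitesimal extension of pluricanonical forms}, arXiv:2012.05063.

\bibitem[Don02]{Don02}
S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem[ELSV04]{ELSV04}
L. Ein, R. Lazarsfeld, K. E. Smith, and D. Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. \textbf{123} (2004), 469--506.

\bibitem[FO18]{FO18}
K. Fujita and Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. (2) \textbf{70} (2018), 511--521.

\bibitem[HMX13]{HMX13}
C. Hacon, J. McKernan, and C. Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. (2) \textbf{177} (2013), 1077--1111.

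\bibitem[HL26]{HL26}
Z. Hu and K. Liu, \emph{Invariance of log plurigenera in families of compact K\"ahler manifolds}, arXiv:2611.34933.

\bibitem[JRT25]{JRT25}
C. Jin, Y. A. Rubinstein, and G. Tian, \emph{Stability thresholds for big classes}, arXiv:2501.18150.

\bibitem[KMM87]{KMM87}
Y. Kawamata, K. Matsuda, and K. Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol. 10, North-Holland, 1987, 283--360.

\bibitem[Kol13]{Kol13}
J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math., vol. 200, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol. 134, Cambridge Univ. Press, 1998.

\bibitem[Lev83]{Lev83}
M. Levine, \emph{Pluri-canonical divisors on K\"ahler manifolds}, Invent. Math. \textbf{74} (1983), 293--303.

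\bibitem[Tia87]{Tia87}
G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem[Tia97]{Tia97}
G. Tian, \emph{K\"ahler--Einstein metrics with positive scalar curvature}, Invent. Math. \textbf{130} (1997), 1--37.

\bibitem[Xu20]{Xu20}
C. Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. (2) \textbf{191} (2020), 1003--1030.

\bibitem[Xu25]{Xu25}
C. Xu, \emph{K-stability of Fano varieties}, New Mathematical Monographs, vol. 50, Cambridge Univ. Press, 2025.

\bibitem[ZZ19]{ZZ19}
C. Zhou and Z. Zhuang, \emph{Some criteria for uniform K-stability}, arXiv:1907.05293.

\end{thebibliography}

\end{document}
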